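\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\Bim}{\mathbf{Bim}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Realization of C$^*$-bicategories as full bimodule bicategories]
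{Realization of C$^*$-bicategories as full bicategories\\ of bimodules over C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every C$^*$-bicategory is shown to be biequivalent to the bicategory of \emph{all} right finite Hilbert bimodules over some family of unital C$^*$-algebras. Neither rigidity nor any condition on the centers is needed, and in the rigid case the algebras are nuclear. We also realize every rigid C$^*$-bicategory with a tracial choice of duals over W$^*$-bundles of II$_1$ factors. For finite-dimensional centers, the latter statement is the theorem of Giorgetti and Yuan.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A C$^*$-bicategory \cite{glr,lr} has objects, 1-morphisms between objects, and Banach spaces of 2-morphisms between 1-morphisms, with an involution obeying the C$^*$ identity. The axioms are modelled on one example, which we call $\Bim$. Its objects are the unital C$^*$-algebras, its 1-morphisms are the Hilbert bimodules that are finitely generated and projective on the right, and its 2-morphisms are the bimodule maps. Such a $B$-$A$-bimodule amounts to a $*$-homomorphism $B\to M_n(A)$.

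Two further conditions are often imposed. A C$^*$-bicategory is rigid if each 1-morphism has a dual, which is the abstract counterpart of finite index. It has finite-dimensional centers if the endomorphism algebra of each unit 1-morphism is finite-dimensional. The rigid ones with a single object and one-dimensional center are the tensor C$^*$-categories.

The realization problem asks how far an abstract C$^*$-bicategory can be from the model. In its weak form, one wants to represent the 1-morphisms by some of the bimodules over suitable algebras, with the correct intertwiners. Tensor C$^*$-categories have been realized in this sense over factors \cite{po,hy,ya,bhp,gy1} and over simple C$^*$-algebras \cite{hh,ki}. Giorgetti and Yuan \cite{gy} realized all rigid C$^*$-bicategories with finite-dimensional centers over finite direct sums of II$_1$ factors; see \cite{chjp} for the C$^*$-algebraic form of their method. In its strong form, the problem asks that the algebras have no other bimodules. This was achieved for finite index bimodules over II$_1$ factors in the case of representation categories of compact groups \cite{fv} and of fusion categories \cite{fr}. Related results are the II$_1$ factors with only trivial embeddings into their amplifications \cite{pv} and, under Jensen's diamond, the simple nuclear C$^*$-algebras with only inner automorphisms \cite{fh}.

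Here we solve the strong form for all C$^*$-bicategories, in ZFC. Compared with \cite{gy}, both hypotheses disappear and the embedding becomes an equivalence on each category of 1-morphisms. The coefficients are C$^*$-algebras, a change which is forced: neither hypothesis can simply be omitted over von Neumann algebras. We also extend the theorem of \cite{gy}, keeping its II$_1$ factors, to infinite-dimensional centers in the presence of a trace.

The construction starts from a Fock module of Toeplitz--Pimsner type \cite{pi}, in the spirit of \cite{dr,ki}. Its creation operators $s_i$ already solve the weak form. To eliminate all other bimodules, we adjoin infinite sums $\sum_{i\in L}s_ihs_i^*$, where $L$ is an increasing sequence of ordinals and the projection $h$ is determined by $\sup L$. Any homomorphism is then forced to carry a copy of $h$ to copies of the same $h$. The idea of marking elements by disjoint stationary sets goes back to Shelah \cite{sh}, and related devices are used to prescribe endomorphism rings of abelian groups \cite{cg}. The tracial construction adapts the semicircular systems of \cite{gjs,bhp,gy1}.

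In Section \ref{sec:prelim}, we explain how a module over a C$^*$-bicategory gives rise to bimodules, and we introduce the Fock module.

In Section \ref{sec:main}, we build the algebras, determine all homomorphisms between them, and obtain the main result:

\begin{thm}\label{thm:main}
Every C$^*$-bicategory $\bB$ is $*$-biequivalent to a full sub-bicategory of $\Bim$. That is, there are unital C$^*$-algebras $A_a$, one for each object $a$, and a $*$-bifunctor $\Phi:\bB\to\Bim$ with $\Phi(a)=A_a$ such that
\[
\Phi:\bB(a,b)\longrightarrow\Bim(A_a,A_b)
\]
is an equivalence for all $a,b$. If every 1-morphism has a nuclear endomorphism algebra, which is always the case when $\bB$ is rigid, then the $A_a$ are nuclear.
\end{thm}

In Section \ref{sec:rigid}, we turn to II$_1$ factors. We introduce tracial rigid C$^*$-bicategories, which include all rigid ones with finite-dimensional centers, and prove:

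\begin{thm}\label{thm:tracial}
Every tracial rigid C$^*$-bicategory admits a locally fully faithful $*$-bifunctor into finite bimodules over W$^*$-bundles of II$_1$ factors.
\end{thm}

A W$^*$-bundle of II$_1$ factors over a finite set is a finite direct sum of II$_1$ factors, so this contains \cite[Theorem 1.1]{gy}. The examples in Section \ref{sec:examples} show that traciality cannot be omitted, and that Theorem \ref{thm:main} has no analogue for von Neumann algebras.

The algebras in Theorem \ref{thm:main} are nonseparable, which cannot be avoided (Remark \ref{rem:size}). We do not know whether the $*$-bifunctor of Theorem \ref{thm:tracial} can always be made locally essentially surjective. The question of hyperfinite coefficients, recalled in \cite{gy}, is not settled here.

\section{C$^*$-bicategories}\label{sec:prelim}

We use the definitions of C$^*$-bicategory and $*$-bifunctor in \cite[Section 2]{gy}. In particular, $\bB$ is small, and each category $\bB(a,b)$ of 1-morphisms with source $a$ and target $b$ has subobjects and finite direct sums, including the empty sum. We may assume that $\bB$ is strict \cite[Theorem 2.9]{fe}. For $X\in\bB(a,b)$ and $Y\in\bB(c,a)$ we have $X\ot Y\in\bB(c,b)$. The space of 2-morphisms from $X$ to $X'$ is written $\bB(X,X')$, and it is understood to be zero if the targets of $X$ and $X'$ differ. The \textbf{center} of $a$ is the abelian C$^*$-algebra $\CZ_a=\bB(\one_a,\one_a)$.

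The bicategory $\bB$ is \textbf{rigid} if for each $X\in\bB(a,b)$ there are $\ov X\in\bB(b,a)$, $\gamma\in\bB(\one_a,\ov X\ot X)$ and $\ov\gamma\in\bB(\one_b,X\ot\ov X)$ solving the conjugate equations
\begin{equation}\label{eq:conj}
(\ov\gamma^{\,*}\ot1_X)(1_X\ot\gamma)=1_X,\qquad
(1_{\ov X}\ot\ov\gamma^{\,*})(\gamma\ot1_{\ov X})=1_{\ov X}.
\end{equation}
For positive $f\in\bB(X,X)$, compressing $\ov\gamma\,\ov\gamma^{\,*}\ot f\le\|\ov\gamma\|^2\,1_{X\ot\ov X}\ot f$ by $1_X\ot\gamma$ gives the inequality of \cite{lr}
\begin{equation}\label{eq:PP}
f\le\|\ov\gamma\|^2\;1_X\ot\big(\gamma^*(1_{\ov X}\ot f)\gamma\big).
\end{equation}

\begin{defn}
Let $A,B$ be unital C$^*$-algebras. A \textbf{right finite} $B$-$A$-bimodule is a right Hilbert $A$-module isomorphic to $pA^n$, for some projection $p\in M_n(A)$, together with a unital $*$-homomorphism $B\to pM_n(A)p$. It is \textbf{finite} if it is also finitely generated and projective as a left $B$-module. Right finite $B$-$A$-bimodules and bimodule maps form the category $\Bim(A,B)$. The horizontal composition in $\Bim$ is the interior tensor product.
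\end{defn}

\subsection{Modules over a C$^*$-bicategory}

\begin{defn}
A \textbf{$\bB$-module} $\CM$ consists of
\begin{enumerate}
\item for each object $a$, a C$^*$-category $\CM_a$ whose objects are the symbols $V_b\ot X$, with $b$ arbitrary and $X\in\bB(a,b)$;
\item $*$-functors $\bB(a,b)\to\CM_a$, written $X\mapsto V_b\ot X$ and $f\mapsto1\ot f$;
\item for each $Y\in\bB(c,a)$, a $*$-functor $\CM_a\to\CM_c$, written $V_b\ot X\mapsto V_b\ot(X\ot Y)$ and $y\mapsto y\ot1_Y$.
\end{enumerate}
We require $y\ot1_{\one_a}=y$, $(y\ot1_Y)\ot1_{Y'}=y\ot1_{Y\ot Y'}$, $(1\ot f)\ot1_Y=1\ot(f\ot1_Y)$, and
\begin{equation}\label{eq:inter}
(1\ot1_{X'}\ot f)(y\ot1_Y)=(y\ot1_{Y'})(1\ot1_X\ot f)
\end{equation}
for $y\in\CM(V_b\ot X,V_{b'}\ot X')$ and $f\in\bB(Y,Y')$. The morphism \eqref{eq:inter} is denoted by $y\ot f$, and $V_a\ot\one_a$ by $V_a$. A \textbf{submodule} is a family of C$^*$-subcategories which contains all $1\ot f$ and is stable under all the functors in (3).
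\end{defn}

\begin{prop}\label{prop:functor}
Let $\CM$ be a $\bB$-module and put $A_a=\CM(V_a,V_a)$. Assume that for all $X,Y\in\bB(a,b)$:
\begin{enumerate}
\item[(M1)] there are $\xi_1,\dots,\xi_n\in\CM(V_a,V_b\ot X)$ with $\sum_k\xi_k\xi_k^*=1$;
\item[(M2)] every $y\in\CM(V_b\ot X,V_b\ot Y)$ with $y(x\ot1_X)=(x\ot1_Y)y$ for all $x\in A_b$ equals $1\ot f$ for a unique $f\in\bB(X,Y)$.
\end{enumerate}
Then $\Phi(a)=A_a$, $\Phi(X)=\CM(V_a,V_b\ot X)$ and $\Phi(f)\xi=(1\ot f)\xi$ define a locally fully faithful $*$-bifunctor $\bB\to\Bim$. If $\bB$ is rigid, every $\Phi(X)$ is finite.
\end{prop}

\begin{proof}
The actions on $\Phi(X)$ are $x\cdot\xi\cdot x'=(x\ot1_X)\xi x'$, and the inner product is $\xi^*\eta$. By (M1), $\Phi(X)\cong pA_a^n$ with $p=(\xi_j^*\xi_k)_{jk}$. A right $A_a$-linear map $T:\Phi(X)\to\Phi(Y)$ is composition with a unique morphism, namely $y=\sum_kT(\xi_k)\xi_k^*$. It is left $A_b$-linear exactly when $y$ is as in (M2). So $\Phi$ is locally fully faithful.

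The unitor is the identity of $\Phi(\one_a)=A_a$. For $Y\in\bB(c,a)$, the tensorator is the bimodule map
\[
\Phi(X)\ot_{A_a}\Phi(Y)\to\Phi(X\ot Y),\qquad\xi\ot\eta\mapsto(\xi\ot1_Y)\eta.
\]
It preserves inner products, and it is onto because $\zeta=\sum_k(\xi_k\ot1_Y)(\xi_k^*\ot1_Y)\zeta$. It is natural by \eqref{eq:inter}, and associative and unital by the other module axioms.

In the rigid case, \eqref{eq:conj} shows that $\xi\mapsto(1\ot\ov\gamma^{\,*})(\xi\ot1_{\ov X})$ is an isomorphism of left $A_b$-modules from $\Phi(X)$ onto $\{\eta^*:\eta\in\Phi(\ov X)\}$. The latter is finitely generated and projective by (M1) for $\ov X$.
\end{proof}

\subsection{The Fock module}\label{sec:fock}

An \textbf{alphabet} is a set of letters $i$, each carrying a 1-morphism $Z_i$. A \textbf{word} is a string $\mu=i_1\cdots i_k$ for which $Z_\mu=Z_{i_1}\ot\dots\ot Z_{i_k}$ is defined. Its source and target are those of $Z_\mu$. For each object $a$ there is an empty word, with $Z_\emptyset=\one_a$.

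For $X\in\bB(a,b)$ and $Y\in\bB(a,c)$, consider the matrices
\[
y=(y_{\mu\nu}),\qquad y_{\mu\nu}\in\bB(Z_\nu\ot X,Z_\mu\ot Y),
\]
indexed by the words $\mu$ with source $c$ and $\nu$ with source $b$. We require that each row and each column have finitely many nonzero entries, and that the supremum $\|y\|$ of the norms of the finite submatrices be finite. Let $\CF(V_b\ot X,V_c\ot Y)$ be the completion of this space. If the categories $\bB(a,d)$ are represented faithfully on Hilbert spaces \cite{glr}, then $\|y\|$ is an operator norm, so $\CF_a$ is a C$^*$-category.

Let $1\ot f$ be the diagonal matrix $(1_{Z_\mu}\ot f)$, and define $y\ot1_{Y'}$ entrywise. The latter operation is a $*$-functor on finite matrices, hence contractive. This makes $\CF$ a $\bB$-module, the \textbf{Fock module} of the alphabet.

\begin{notat}
We write $E(y)\in\bB(X,Y)$ for the entry $y_{\emptyset\emptyset}$. For a word $\nu$ with source $a$ and target $b$, let $s_\nu:V_b\ot Z_\nu\to V_a$ be the isometry whose $(\mu\nu,\mu)$ entries are identities and whose other entries vanish.
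\end{notat}

Thus $s_\nu$ appends $\nu$ to a word, and
\begin{equation}\label{eq:cuntz}
s_{\mu\nu}=s_\nu(s_\mu\ot1_{Z_\nu}),\qquad s_i^*s_j=\delta_{ij}1.
\end{equation}
In particular, $s_\mu^*s_\nu=0$ unless one of the two words is a final segment of the other. If $L$ is any set of letters with $Z_i=\one_b$, and $x\in\CF(V_b,V_b)$, then the block diagonal matrix $\sum_{i\in L}s_ixs_i^*$ belongs to $\CF(V_b,V_b)$.

\section{Realization of C$^*$-bicategories}\label{sec:main}

Throughout this section, $\bB$ is an arbitrary nonempty C$^*$-bicategory. Let $\theta$ be an infinite cardinal bounding the number of its objects, 1-morphisms and 2-morphisms. Put $\lambda=2^\theta$ and $\kappa=\lambda^+$, and note that $\lambda^{\aleph_0}=\lambda$.

A subset of $\kappa$ is \textbf{stationary} if it meets every closed unbounded subset (club). We need the following facts from \cite[Chapter 8]{je}.
\begin{itemize}
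\item A union of at most $\lambda$ nonstationary sets is nonstationary.
\item (Fodor) If $H$ is stationary and $r(\alpha)<\alpha$ for all $\alpha\in H$, then $r$ is constant on a stationary set.
\item Every stationary set is a disjoint union of $\kappa$ stationary sets.
\item The set $S$ of ordinals $\omega<\delta<\kappa$ of cofinality $\omega$ is stationary. So is the set $T$ of ordinals $\alpha<\kappa$ of uncountable cofinality.
\end{itemize}

\subsection{Ladder projections}

Our alphabet has a letter $[X]$ of \textbf{rank} $0$ for each 1-morphism $X$, with $Z_{[X]}=X$. It also has a letter $(b,\alpha)$ of rank $\alpha$ for each object $b$ and each $\alpha<\kappa$, with $Z_{(b,\alpha)}=\one_b$. We write $s_{b,\alpha}$ for $s_{(b,\alpha)}$.

To each $\delta\in S$ we shall attach a \textbf{label} $(b_\delta,h_\delta)$, made of an object and a projection $h_\delta\in\CF(V_{b_\delta},V_{b_\delta})$.

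\begin{defn}
A \textbf{ladder} of height $\delta\in S$ is any set of letters $L=\{(b_\delta,\alpha_n):n\in\N\}$ with $\alpha_0<\alpha_1<\cdots$ and $\sup_n\alpha_n=\delta$. Its \textbf{ladder projection} is
\[
g_L=\sum_{i\in L}s_ih_\delta s_i^*.
\]
The \textbf{generators} are the $s_i$ and the $g_L$. The rank of $s_i$ is that of $i$, and the rank of $g_L$ is the height of $L$. We denote by $P^b_\beta$ the set of projections in $\CF(V_b,V_b)$ which lie in a submodule generated by finitely many generators of rank less than $\beta$.
\end{defn}

A ladder of height $\delta$ has only finitely many letters of rank below any given $\beta<\delta$. Each of its infinite subsets is again a ladder of height $\delta$.

\begin{lem}\label{lem:labels}
The labels can be chosen so that
\begin{enumerate}
\item $h_\delta\in P^{b_\delta}_\delta$ for every $\delta\in S$;
\item for every $b$ and every $h\in P^b_\kappa$, the set of $\delta\in S$ with label $(b,h)$ is stationary.
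\end{enumerate}
\end{lem}

\begin{proof}
Split $S$ into stationary sets $S_{\beta,\iota}$, for $\beta<\kappa$ and $\iota<\lambda$, and proceed by recursion. For $\beta<\kappa$, the set $\{(b,h):h\in P^b_\beta\}$ depends only on the labels of the ordinals below $\beta$. It has at most $\lambda$ elements, because $\lambda^{\aleph_0}=\lambda$. At stage $\beta$, fix a map $\pi_\beta$ of $\lambda$ onto this set. Give $\delta\in S_{\beta,\iota}$ the label $\pi_\beta(\iota)$ if $\beta<\delta$, and any label of the form $(b,0)$ otherwise.
\end{proof}

\begin{notat}
Fix such labels. Let $\CM\subset\CF$ be the submodule generated by all the generators, and put $A_a=\CM(V_a,V_a)$.
\end{notat}

\subsection{Frames and monomials}

A \textbf{monomial} from $V_b\ot X$ to $V_c\ot Y$ is a morphism
\begin{equation}\label{eq:mono}
(s_\mu\ot1_Y)(g\ot f)(s_\nu\ot1_X)^*,\qquad f\in\bB(Z_\nu\ot X,Z_\mu\ot Y),
\end{equation}
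where $\mu,\nu$ have a common target $d$, and $g\in A_d$ is either $1$ or a ladder projection.

\begin{defn}
A \textbf{frame} $(I,\CL)$ consists of a finite set $I$ of letters and a finite set $\CL$ of ladders, which are disjoint from each other and from $I$. Its monomials are those in which $\mu,\nu$ have letters in $I$ and $g\in\{1\}\cup\{g_L:L\in\CL\}$. Their closed linear span is denoted by $\CM(I,\CL)$.
\end{defn}

\begin{lem}\label{lem:frame}
\begin{enumerate}
\item $\CM(I,\CL)$ is the submodule generated by the $s_i$, $i\in I$, and the $g_L$, $L\in\CL$.
\item Every finite set $\Sigma$ of generators lies in some $\CM(I,\CL)$. Given $\alpha\in T$, we can arrange that each $L\in\CL$ either has height less than $\alpha$, or has only letters of rank at least $\alpha$.
\end{enumerate}
In particular, the $\CM(I,\CL)$ form a directed family whose union is dense in $\CM$.
\end{lem}

\begin{proof}
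(1) The monomials of the frame include these generators and all $1\ot f$. They are stable under adjoints and under $y\mapsto y\ot1_Y$. For $i\in I$ and distinct $L,L'\in\CL$ we have $g_Ls_i=0$ and $g_Lg_{L'}=0$. Together with \eqref{eq:inter} and \eqref{eq:cuntz}, this shows that a product of two monomials of the frame is zero or a monomial of the frame.

(2) By Lemma \ref{lem:labels}(1) and induction on the rank, we may enlarge $\Sigma$, keeping it finite, so that the following holds. Whenever $g_L\in\Sigma$ has rank $\delta$, the projection $h_\delta$ lies in the submodule generated by the members of $\Sigma$ of rank less than $\delta$.

Consider the finitely many atoms of the Boolean ring of sets generated by the ladders occurring in $\Sigma$. Let $I$ consist of the letters $i$ with $s_i\in\Sigma$, the letters in the finite atoms, and the letters of rank less than $\alpha$ in those of the ladders whose height exceeds $\alpha$. This set is finite. Let $\CL$ consist of the infinite atoms, with $I$ removed. Since $\alpha\notin S$, the frame $(I,\CL)$ satisfies the condition concerning $\alpha$. For $g_L\in\Sigma$ of rank $\delta$,
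\[
g_L=\sum_{i\in L\cap I}s_ih_\delta s_i^*+\sum_{L'\in\CL,\ L'\subset L}g_{L'}.
\]
Induction on the rank now gives $\Sigma\subset\CM(I,\CL)$.
\end{proof}

\begin{lem}\label{lem:full}
For $y\in\CM(V_b\ot X,V_b\ot Y)$ we have, in norm,
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}(s_{b,n}^*\ot1_Y)\,y\,(s_{b,n}\ot1_X)=1\ot E(y).
\end{equation}
Hence, if $y(s_{b,n}\ot1_X)=(s_{b,n}\ot1_Y)y$ for all $n\in\N$, then $y=1\ot E(y)$.
\end{lem}

\begin{proof}
It suffices to treat a monomial \eqref{eq:mono}. If $\mu,\nu$ are empty and $g=1$, both sides equal $1\ot f$. Otherwise $E(y)=0$, and the $n$th term on the left vanishes once $(b,n)$ occurs neither in $\mu,\nu$ nor in the ladder of $g$. This is true for all large $n$, since ladders have height greater than $\omega$.
\end{proof}

As $E(1\ot f)=f$, condition (M2) holds. Condition (M1) holds with the single element $\xi_1=s_{[X]}^*$. Proposition \ref{prop:functor} thus provides a locally fully faithful $*$-bifunctor $\Phi:\bB\to\Bim$.

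\begin{lem}\label{lem:proj}
For $\omega\le\beta<\kappa$, let $A_b^\beta$ be the C$^*$-algebra generated by $P^b_\beta$. Then $s_{b,n}\in A^\beta_b$ for all $n\in\N$, and $\bigcup_\beta A_b^\beta$ is dense in $A_b$.
\end{lem}

\begin{proof}
Any finite set of generators can be enlarged by $s_{b,0}$ and $s_{b,1}$. So it is enough to show that a unital C$^*$-algebra $C$ containing isometries $s,t$ with $s^*t=0$ equals the C$^*$-algebra $C_0$ generated by its projections. Put $e=ss^*$. Differentiating $r\mapsto\exp(\mathrm{i}rx)\,e\exp(-\mathrm{i}rx)$ gives $[e,x]\in C_0$ for self-adjoint $x$, hence for all $x\in C$. Therefore $ex(1-e)=e[e,x]\in C_0$, and $C_0$ contains both off-diagonal corners. It contains the diagonal corners as well, because $exe=(exst^*)(ts^*)$ and $(1-e)x(1-e)=((1-e)xs^*)(s(1-e))$.
\end{proof}

\subsection{Homomorphisms}

Fix objects $a,b$ and a $*$-homomorphism $\varphi:A_b\to A_a$, not necessarily unital.

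\begin{notat}
For $\alpha\in T$, an \textbf{$\alpha$-word} is a word with source $a$ and target $b$ whose first letter has rank at least $\alpha$ and whose other letters have rank less than $\alpha$. The isometries $s_\mu$ of distinct $\alpha$-words have orthogonal ranges. For a finite set $D$ of $\alpha$-words and a projection $h\in A_b$, we thus have a projection
\[
Q_D(h)=\sum_{\mu\in D}s_\mu(h\ot1_{Z_\mu})s_\mu^*\in A_a.
\]
For an interval $J\subset\kappa$ with $0\notin J$, and any object $d$, we write $p_J=\sum_{\alpha\in J}s_{d,\alpha}s_{d,\alpha}^*\in\CF(V_d,V_d)$. This is the projection onto the words whose last letter has rank in $J$.
\end{notat}

The next proposition is the core of the proof.

\begin{prop}\label{prop:key}
Let $h\in P^b_\kappa$ and put $e_\alpha=\varphi(s_{b,\alpha}hs_{b,\alpha}^*)$. For all $\alpha\in T$ outside a nonstationary set,
\begin{equation}\label{eq:key}
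\inf_D\|(1-Q_D(h))e_\alpha\|=0,
\end{equation}
where $D$ runs over the finite sets of $\alpha$-words.
\end{prop}

\begin{proof}
Otherwise there are $\eps>0$ and a stationary set $H\subset T$ on which the infimum exceeds $6\eps$. We shall shrink $H$ several times, keeping it stationary. Note that the $e_\alpha$ are mutually orthogonal projections.

\smallskip\noindent\emph{Step 1: locating $e_\alpha$.}
For $\alpha\in H$, approximate $e_\alpha$ within $\eps^2/2$ by a finite sum of monomials $s_\mu(g\ot f)s_\nu^*$ of a frame chosen for $\alpha$ as in Lemma \ref{lem:frame}(2). Call a letter \emph{new} if its rank is at least $\alpha$. Choose $\hat\alpha$ with $\alpha<\hat\alpha<\kappa$ such that $J_\alpha=[\alpha,\hat\alpha)$ contains the ranks of all new letters of the frame and of its ladders. Write the sum as $y^0_\alpha+y^1_\alpha+y^2_\alpha$, where
\begin{itemize}
\item $y^1_\alpha$ collects the monomials in which $\mu$ or the ladder of $g$ has a new letter;
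\item $y^2_\alpha$ collects the remaining monomials in which $\nu$ has a new letter;
\item $y^0_\alpha$ collects the rest, which involve only generators of rank less than $\alpha$.
\end{itemize}
For each word $\mu$ or $\nu$ that occurs, take its longest final segment without new letters, and let $F_\alpha$ be the set of these segments. Then
\[
\Pi_\alpha=\sum_{\nu\in F_\alpha}s_\nu(p_{J_\alpha}\ot1_{Z_\nu})s_\nu^*
\]
is a sum of orthogonal projections. If a ladder of the frame has one new letter, then all its letters are new. It follows that $\Pi_\alpha y^1_\alpha=y^1_\alpha$ and $y^2_\alpha\Pi_\alpha=y^2_\alpha$.

The finitely many ranks of the generators and letters involved in $(y^0_\alpha,F_\alpha)$ are all less than some nonzero $\beta<\alpha$. By Fodor's theorem, we may assume that $\beta$ is independent of $\alpha\in H$. There are then at most $\lambda$ possible pairs. So we may also assume that $(y^0_\alpha,F_\alpha)=(y^0,F)$ is constant, and that $\|y^1_\alpha\|,\|y^2_\alpha\|\le C$ for a constant $C$. After intersecting $H$ with a club, we have $\hat\alpha<\alpha'$ whenever $\alpha<\alpha'$ in $H$. The intervals $J_\alpha$ are now disjoint, and the $\Pi_\alpha$ are mutually orthogonal.

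Sum over $N$ distinct elements of $H$. By orthogonality, $\|\sum e_\alpha\|\le1$ and $\|\sum y^k_\alpha\|\le C\sqrt N$ for $k=1,2$. Hence
\[
N\|y^0\|\le1+2C\sqrt N+N\eps^2/2.
\]
Letting $N\to\infty$ gives $\|y^0\|\le\eps^2/2$. Therefore $\|(1-\Pi_\alpha)e_\alpha(1-\Pi_\alpha)\|\le\eps^2$, that is,
\begin{equation}\label{eq:loc}
\|e_\alpha-\Pi_\alpha e_\alpha\|\le\eps,\qquad\alpha\in H.
\end{equation}

\smallskip\noindent\emph{Step 2: making the $e_\alpha$ look alike.}
We work with finite matrices over $\CF_a$. Let $U=\bigoplus_{\nu\in F}V_{d(\nu)}\ot Z_\nu$, where $d(\nu)$ is the target of $\nu$, and let $W:U\to V_a$ be the row $(s_\nu)_{\nu\in F}$. Write $p_J$ also for the diagonal projection $(p_J\ot1_{Z_\nu})_\nu$ of $U$. The letters in $F$ have rank less than $\beta$. So for $J\subset[\beta,\kappa)$, the morphism $Wp_J$ is a partial isometry with initial projection $p_J$. Put
\[
\xi_\alpha=p_{J_\alpha}W^*e_\alpha,\qquad\text{so that}\qquad\|\xi_\alpha\|\le1,\qquad W\xi_\alpha=\Pi_\alpha e_\alpha.
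\]
Let $R$ be the space of $F\times F$ matrices $f$ with $f_{\mu\nu}\in\bB(Z_\nu,Z_\mu)$. Each $f\in R$ gives an endomorphism $1\ot f$ of $U$. For $x\in A_b$, let $x\ot f$ have entries $x\ot f_{\mu\nu}$ if $d(\mu)=d(\nu)=b$, and zero otherwise. Since $|R|\le\theta$, there are at most $\lambda$ real functions on $R$. We may therefore assume that
\begin{equation}\label{eq:type}
\|(1\ot f)\xi_\alpha\|=\|(1\ot f)\xi_{\alpha'}\|,\qquad f\in R,\quad\alpha,\alpha'\in H.
\end{equation}

\smallskip\noindent\emph{Step 3: a ladder through $H$.}
The limits of limit points of $H$ form a club. By Lemma \ref{lem:labels}(2), this club contains some $\delta\in S$ with label $(b,h)$. Choose $\alpha_n\in H$ increasing to $\delta$, let $L=\{(b,\alpha_n):n\in\N\}$, and put $y=\varphi(g_L)$. Then
\begin{equation}\label{eq:ye}
ye_\alpha=e_\alpha\ \text{ if }(b,\alpha)\in L,\qquad ye_\alpha=0\ \text{ otherwise}.
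\end{equation}

The entries of $W^*yW$ lie in $\CM$. Approximate this matrix within $\eps$ by one whose entries are finite sums of monomials. Choose $\beta'\in[\beta,\delta)$ so large that $J=[\beta',\delta)$ contains the rank of no letter in the words of these monomials, and of no letter in those of their ladders whose height differs from $\delta$. Compression by $p_J$ kills every monomial which has a nonempty word or such a ladder. Hence there are $f_0,\dots,f_m\in R$ and ladders $L_1,\dots,L_m$ of height $\delta$ such that
\[
\|p_JW^*yWp_J-Gp_J\|\le\eps,\qquad G=1\ot f_0+\sum_{k=1}^mg_{L_k}\ot f_k.
\]
Since they have height $\delta$, all the $g_{L_k}$ are built from the given projection $h$. For $\alpha\in H\cap J$ we have $J_\alpha\subset J$, so \eqref{eq:loc} gives
\begin{equation}\label{eq:G}
\|G\xi_\alpha-p_JW^*ye_\alpha\|\le2\eps.
\end{equation}

Take a limit point $\delta'$ of $H$ with $\beta'<\delta'<\delta$. Infinitely many of the disjoint intervals $J_\alpha$ lie in $[\beta',\delta')$, whereas $L,L_1,\dots,L_m$ have only finitely many letters of rank less than $\delta'$. So there is $\alpha'\in H\cap J$ such that none of these ladders has a letter with rank in $J_{\alpha'}$. Then $ye_{\alpha'}=0$ and $G\xi_{\alpha'}=(1\ot f_0)\xi_{\alpha'}$. By \eqref{eq:G} and \eqref{eq:type},
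\begin{equation}\label{eq:f0}
\|(1\ot f_0)\xi_\alpha\|\le2\eps\qquad\text{for every }\alpha\in H.
\end{equation}

Finally, take $\alpha=\alpha_n\in J$. By \eqref{eq:ye} and \eqref{eq:loc},
\[
\|p_JW^*ye_\alpha-\xi_\alpha\|=\|p_JW^*(e_\alpha-W\xi_\alpha)\|\le\eps.
\]
Put $\zeta=\sum_{k=1}^m(g_{L_k}\ot f_k)\xi_\alpha$. With \eqref{eq:G} and \eqref{eq:f0} we get $\|\xi_\alpha-\zeta\|\le5\eps$. As $p_{J_\alpha}\zeta=\zeta$, it follows that $\|e_\alpha-W\zeta\|\le6\eps$.

Let $I$ be the finite set of letters in $L_1\cup\dots\cup L_m$ with rank in $J_\alpha$. The components of $\zeta$ vanish unless $d(\nu)=b$, and the remaining ones are fixed by $\sum_{i\in I}s_ihs_i^*\ot1_{Z_\nu}$. Hence $Q_D(h)W\zeta=W\zeta$ for the set of $\alpha$-words
\[
D=\{i\nu:i\in I,\ \nu\in F,\ d(\nu)=b\}.
\]
Thus $\|(1-Q_D(h))e_\alpha\|\le6\eps$, contradicting $\alpha\in H$.
\end{proof}

\begin{thm}\label{thm:hom}
For every $*$-homomorphism $\varphi:A_b\to A_a$ there are $X\in\bB(a,b)$ and $w\in\CM(V_a,V_b\ot X)$ such that
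\begin{equation}\label{eq:w}
w^*w=\varphi(1),\qquad ww^*=1,\qquad w\varphi(x)=(x\ot1_X)w
\end{equation}
for all $x\in A_b$.
\end{thm}

\begin{proof}
Put $q=\varphi(1)$ and fix $\omega\le\beta<\kappa$. We first solve \eqref{eq:w} for $x\in A^\beta_b$.

Since $|P^b_\beta|\le\lambda$, there is $\alpha\in T$ for which \eqref{eq:key} holds for all $h\in P^b_\beta$ at once. Put $t=\varphi(s_{b,\alpha})$, and $w_\mu=s_\mu^*t$ for each $\alpha$-word $\mu$. Let $h\in P^b_\beta$. We have $((1-h)\ot1)s_\mu^*Q_D(h)=0$ for every $D$, and $t\varphi(h)=\varphi(s_{b,\alpha}hs_{b,\alpha}^*)t$. So \eqref{eq:key} yields
\[
((1-h)\ot1)\,w_\mu\,\varphi(h)=0.
\]
The same applies to $1-h\in P^b_\beta$, and $w_\mu q=w_\mu$. Therefore
\[
w_\mu\varphi(h)=(h\ot1)w_\mu\varphi(h)=(h\ot1)w_\mu,
\]
and so $w_\mu\varphi(x)=(x\ot1)w_\mu$ for all $x\in A^\beta_b$.

By \eqref{eq:key} for $h=1$, there is $D$ with $\|(1-Q_D(1))t\|<1$. Let $X=\bigoplus_{\mu\in D}Z_\mu$, and let $w:V_a\to V_b\ot X$ be the column $(w_\mu)_{\mu\in D}$. Then $w^*w=t^*Q_D(1)t$ is invertible in $qA_aq$ and commutes with $\varphi(A^\beta_b)$. Replacing $w$ by $w(w^*w)^{-1/2}$, we get $w^*w=q$. The projection $ww^*$ commutes with all $s_{b,n}\ot1_X$, by Lemma \ref{lem:proj}. By Lemma \ref{lem:full}, it equals $1\ot e$ for a projection $e\in\bB(X,X)$. Passing to the corresponding subobject, we obtain a solution $(X_\beta,w_\beta)$ of \eqref{eq:w} for $x\in A^\beta_b$.

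The unitary $w_\beta w_\omega^*$ intertwines the $s_{b,n}\ot1$, so it equals $1\ot u$ for some $u\in\bB(X_\omega,X_\beta)$. Consequently $w_\omega=(1\ot u^*)w_\beta$ satisfies \eqref{eq:w} for $x\in A^\beta_b$. As $\beta$ is arbitrary, Lemma \ref{lem:proj} shows that it does so for all $x\in A_b$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Two lemmas take care of nuclearity.

\begin{lem}\label{lem:nuc}
If every $\bB(X,X)$ is nuclear, then so is every $A_a$.
\end{lem}

\begin{proof}
To a small C$^*$-category we associate the C$^*$-algebra obtained by completing the finite matrices indexed by its objects. The algebra of $\bB(a,b)$ is an inductive limit of algebras $\bB(X,X)$, hence nuclear. Fix a frame, and let $\mathfrak A$ be the algebra of $\CM(I,\CL)_a$. By Lemma \ref{lem:frame}, $A_a$ is an inductive limit of corners of such algebras, so it suffices to treat $\mathfrak A$.

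Let $\mathfrak D\subset\mathfrak A$ be the closed span of the monomials $g\ot f$ with empty words. It is a direct sum, over $b$, of quotients of the tensor product of a finite-dimensional abelian algebra with the algebra of $\bB(a,b)$. So $\mathfrak D$ is nuclear. Let $\mathfrak E$ be the closed span of the $(s_i\ot1_X)\mathfrak D$, for $i\in I$. The relations \eqref{eq:inter}, \eqref{eq:cuntz} and $g_Ls_i=0$ give $\mathfrak D\mathfrak E\subset\mathfrak E$ and $\mathfrak E^*\mathfrak E\subset\mathfrak D$. Thus $\mathfrak E$ is a C$^*$-correspondence over $\mathfrak D$, and $\mathfrak A=C^*(\mathfrak D,\mathfrak E)$ is a quotient of its Toeplitz algebra. The Toeplitz algebra of a correspondence over a nuclear C$^*$-algebra is nuclear \cite[Theorem 7.2]{ka}.
\end{proof}

\begin{lem}\label{lem:typeI}
If $\bB$ is rigid, then every $\bB(X,X)$ is nuclear.
\end{lem}

\begin{proof}
Let $X\in\bB(a,b)$, and let $\pi$ be an irreducible representation of $\bB(X,X)$. The central subalgebra $1_X\ot\CZ_a$ acts by a character. By \eqref{eq:PP}, there is then a positive functional $\psi$ with $\|\pi(f)\|\le\psi(f)$ for all $f\ge0$. If the image of $\pi$ were infinite-dimensional, functional calculus would give, for every $n$, positive $f_1,\dots,f_n$ with $\sum_kf_k\le1$ and $\|\pi(f_k)\|=1$. This is impossible for $n>\psi(1)$. So all irreducible representations are finite-dimensional, and $\bB(X,X)$ is of type I.
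\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We know that $\Phi$ is locally fully faithful. Consider a bimodule $pA_a^n$ in $\Bim(A_a,A_b)$. The row $(s_{a,1},\dots,s_{a,n})$ is an isometry, so the bimodule is unitarily isomorphic to $qA_a$ for a projection $q\in A_a$. The left action is then a $*$-homomorphism $\varphi:A_b\to A_a$ with $\varphi(1)=q$. With $X$ and $w$ as in Theorem \ref{thm:hom}, the map $\xi\mapsto w\xi$ is a unitary bimodule map from $qA_a$ onto $\Phi(X)$. Hence $\Phi$ is locally essentially surjective. The last assertion follows from Lemmas \ref{lem:nuc} and \ref{lem:typeI}.
\end{proof}

\begin{cor}\label{cor:simple}
Every tensor C$^*$-category is unitarily tensor equivalent to $\Bim(A,A)$ for a unital, simple, nuclear and purely infinite C$^*$-algebra $A$.
\end{cor}

\begin{proof}
Let $a$ be the only object and $A=A_a$. It remains to find, for each nonzero positive $y\in A$, some $z\in A$ with $z^*yz$ invertible. Some diagonal entry $f=E(s_\mu^*ys_\mu)$ of $y$ is nonzero. Put $X=Z_\mu$ and
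\[
z_n=s_\mu(s_{a,n}\ot1_X)(s_{[\ov X]}\ot1_X)(1\ot\gamma).
\]
By \eqref{eq:limit}, $z_n^*yz_n$ converges to the scalar $\gamma^*(1_{\ov X}\ot f)\gamma$, which is nonzero by \eqref{eq:PP}.
\end{proof}

\begin{rem}\label{rem:size}
The algebras $A_a$ have cardinality at most $\kappa$. They cannot be separable in general. A separable C$^*$-algebra without continuous trace has uncountably many automorphisms modulo inner ones \cite{ph}, and a unital continuous trace algebra with trivial center is a matrix algebra. So if $\Bim(A,A)$ is a fusion category with more than one simple object, then $A$ is nonseparable.
\end{rem}

\section{Realization of tracial rigid C$^*$-bicategories}\label{sec:rigid}

\subsection{Traces and W$^*$-bundles}

\begin{defn}\label{def:tracial}
A rigid C$^*$-bicategory is \textbf{tracial} if one can choose a solution $(\gamma_X,\ov\gamma_X)$ of \eqref{eq:conj} for each $X\in\bB(a,b)$ so that the maps
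\[
\Tr_X:\bB(X,X)\to\CZ_a,\qquad\Tr_X(f)=\gamma_X^*(1_{\ov X}\ot f)\gamma_X,
\]
satisfy
\begin{enumerate}
\item $\Tr_{\one_a}$ is the identity;
\item $\Tr_X(gf)=\Tr_Y(fg)$ for $f\in\bB(X,Y)$ and $g\in\bB(Y,X)$;
\item $\Tr_{X\ot Y}(f)=\Tr_Y\big((\gamma_X^*\ot1_Y)(1_{\ov X}\ot f)(\gamma_X\ot1_Y)\big)$ for $f\in\bB(X\ot Y,X\ot Y)$.
\end{enumerate}
\end{defn}

\begin{rem}\label{rem:fd}
When the units are simple, the standard solutions of \cite[Section 3]{lr} have these properties. When the centers are finite-dimensional, split each unit into simple summands, and split each 1-morphism accordingly. The direct sums of the standard solutions of the components then satisfy (1)--(3); compare \cite{pe}. So every rigid C$^*$-bicategory with finite-dimensional centers is tracial. An example with center $C([2,3])$ is the continuous family of Temperley--Lieb categories with loop parameter in $[2,3]$.
\end{rem}

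\begin{defn}[\cite{oz}]
A \textbf{W$^*$-bundle} is a unital C$^*$-algebra $M$, with a faithful tracial conditional expectation $\tau$ onto a central unital C$^*$-subalgebra $\CZ$, whose unit ball is complete for $\|x\|_2=\|\tau(x^*x)\|^{1/2}$. It is a W$^*$-bundle \textbf{of II$_1$ factors} if, for every character $\chi$ of $\CZ$, the GNS representation of $\chi\circ\tau$ generates a II$_1$ factor.
\end{defn}

\subsection{Circular elements}

Let $\bB$ be tracial. We use the Fock module of a new alphabet. For each 1-morphism $X$ and each $n\in\N$, it has two letters $i=(X,n)$ and $\bar\imath$, with $Z_i=X$ and $Z_{\bar\imath}=\ov X$. Put $\gamma_i=\gamma_X$, $\gamma_{\bar\imath}=\ov\gamma_X$ and $\bar{\bar\imath}=i$. For every letter $i$, define
\[
t_i=(s_{\bar\imath}\ot1_{Z_i})(1\ot\gamma_i),\qquad c_i=s_i+t_i^*.
\]
By \eqref{eq:conj},
\begin{equation}\label{eq:cstar}
c_i^*=(c_{\bar\imath}\ot1_{Z_i})(1\ot\gamma_i).
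\end{equation}
Define $c_\mu$ for words by $c_\emptyset=1$ and $c_{\mu\nu}=c_\nu(c_\mu\ot1_{Z_\nu})$. Let $\CC\subset\CF$ be the submodule generated by the $c_{(X,n)}$. By \eqref{eq:cstar} and \eqref{eq:inter}, $\CC(V_b\ot X,V_c\ot Y)$ is the closed span of the morphisms
\begin{equation}\label{eq:span}
(c_\mu\ot1_Y)(1\ot f),\qquad f\in\bB(X,Z_\mu\ot Y).
\end{equation}
For an endomorphism $y$ of $V_b\ot X$ in $\CC_a$, put $\tau(y)=\Tr_X(E(y))\in\CZ_a$.

\begin{lem}\label{lem:trace}
We have $\tau(yz)=\tau(zy)$ for morphisms $y,z$ of $\CC$, whenever both products are defined.
\end{lem}

\begin{proof}
Put $m_\mu=E(c_\mu)$. The operator $s_i$ appends the letter $i$, while $t_i^*$ deletes a final letter $\bar\imath$ and applies $\gamma_i^*$. Hence $m_\mu$ is a sum over the noncrossing pairings of the letters of $\mu$ in which each pair reads $(\bar\jmath,j)$ from left to right, for some letter $j$. Such a pair is contracted by $\gamma_j^*$.

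Let $i=(X,n)$. Moving the first letter to the end is a bijection from the pairings of $i\mu$ to those of $\mu i$. Applying \eqref{eq:conj} to the pair containing this letter, we get
\begin{equation}\label{eq:rot}
\gamma_X^*(1_{\ov X}\ot m_{i\mu}\ot1_X)(\gamma_X\ot1_{Z_\mu\ot X})=m_{\mu i}.
\end{equation}

The morphisms $z$ for which the assertion holds for all $y$ are stable under linear combinations, limits, products and adjoints. They include all $1\ot f$, by Definition \ref{def:tracial}(2). So we may assume that $z=c_i\ot1_Y$ with $i=(X,n)$. By \eqref{eq:span}, we may take $y=(c_\mu\ot1_{X\ot Y})(1\ot f)$ with $f\in\bB(Y,Z_\mu\ot X\ot Y)$. Then
\[
E(zy)=(m_{\mu i}\ot1_Y)f,\qquad E(yz)=(m_{i\mu}\ot1_{X\ot Y})(1_X\ot f).
\]
These have the same trace, by Definition \ref{def:tracial}(3) and \eqref{eq:rot}.
\end{proof}

\begin{lem}\label{lem:average}
The following limits hold in norm as $N\to\infty$.
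\begin{enumerate}
\item For every $X$, $\ \frac1N\sum_{n=1}^Nc_{(X,n)}^*c_{(X,n)}\to1$.
\item For $y\in\CC(V_b\ot X,V_b\ot Y)$,
\[
\Theta_N(y):=\frac1N\sum_{n=1}^N(c_{(\one_b,n)}^*\ot1_Y)\,y\,(c_{(\one_b,n)}\ot1_X)\to1\ot E(y).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For fixed $X$, the $t_{(X,n)}$ are uniformly bounded and have orthogonal ranges. Thus $\|\sum_{n\le N}(t_{(X,n)}\ot1)x_n\|=O(\sqrt N)$ for every bounded sequence $(x_n)$. So in both averages we may replace each $c_i$ by $s_i$. This proves (1). For (2), observe that $y$ is a limit of sums of monomials \eqref{eq:mono} with $g=1$, to which the proof of \eqref{eq:limit} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tracial}}

\begin{proof}[Proof of Theorem \ref{thm:tracial}]
For a morphism $y$ of $\CC$ with source $V_b\ot X$, put $\|y\|_2=\|\tau(y^*y)\|^{1/2}$. This seminorm is at most $\|\gamma_X\|\|y\|$. By Lemma \ref{lem:trace}, $\|y^*\|_2=\|y\|_2$ and $\|xyz\|_2\le\|x\|\|y\|_2\|z\|$. Moreover,
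\begin{equation}\label{eq:cont}
\|y\ot1_Y\|_2\le\|\gamma_Y\|\|y\|_2,\qquad\|E(y)\|\le\|\ov\gamma_X\|\|y\|_2.
\end{equation}
The first inequality follows from Definition \ref{def:tracial}(3). The second follows from $E(y)^*E(y)\le E(y^*y)$ and \eqref{eq:PP}.

Let $\CW$ be the quotient of the norm bounded $\|\cdot\|_2$-Cauchy sequences in $\CC$ by the null sequences among them. By these estimates, $\CW$ is a $\bB$-module to which $E$, $\tau$ and $\|\cdot\|_2$ extend. On $\CW$, the seminorm $\|\cdot\|_2$ is a norm, for which the image of $\CC$ is dense. A contraction in $\CW$ is represented by a sequence of contractions, so the unit balls are $\|\cdot\|_2$-complete by a diagonal argument. On $M_a=\CW(V_a,V_a)$ we have $\tau=E$, and $1\ot\CZ_a\cong\CZ_a$ is central by \eqref{eq:inter}. Thus $M_a$ is a W$^*$-bundle.

We check the hypotheses of Proposition \ref{prop:functor}. By Lemma \ref{lem:average}(1), $k=\sum_{n\le N}c_{(X,n)}^*c_{(X,n)}$ is invertible for large $N$, and the elements $\xi_n=k^{-1/2}c_{(X,n)}^*$ satisfy (M1). The maps $\Theta_N$ are uniformly bounded for $\|\cdot\|_2$, so $\|\Theta_N(y)-1\ot E(y)\|_2\to0$ for every $y\in\CW(V_b\ot X,V_b\ot Y)$. If $y$ intertwines the actions of $M_b$, then also $\Theta_N(y)=y\,\Theta_N(1)\to y$. Hence $y=1\ot E(y)$, and (M2) holds. We obtain a locally fully faithful $*$-bifunctor into finite bimodules over the $M_a$.

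It remains to identify the fibres. Let $\chi$ be a character of $\CZ_a$, and let $M_\chi$ be the finite von Neumann algebra generated by $M_a$ in the GNS representation of $\tau_\chi=\chi\circ\tau$. The formula for $\Theta_N$ makes sense in $M_\chi$. By density, $\Theta_N(y)\to\tau_\chi(y)1$ in $L^2(M_\chi,\tau_\chi)$ for every $y\in M_\chi$. For central $y$ we also have $\Theta_N(y)\to y$, so $M_\chi$ is a factor. It is infinite-dimensional, because the $c_{(\one_a,n)}$ are orthonormal in $L^2(M_\chi,\tau_\chi)$.
\end{proof}

\begin{rem}
Suppose that $\bB$ is rigid with finite-dimensional centers. By Remark \ref{rem:fd}, the theorem applies, and each $M_a$ is a finite direct sum of II$_1$ factors. The left actions are normal by \eqref{eq:cont}. Completing each $\Phi(X)$ to a Hilbert space, we obtain a finite Connes bimodule whose space of bounded vectors is $\Phi(X)$; see \cite[Section 3.1]{gy}. This recovers \cite[Theorem 1.1]{gy}.
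\end{rem}

\subsection{Two examples}\label{sec:examples}

\begin{prop}
There is a rigid C$^*$-bicategory with one object which has no locally fully faithful realization over a unital C$^*$-algebra with a tracial conditional expectation onto its center. It has none over a von Neumann algebra either.
\end{prop}

\begin{proof}
Let $H_n=\C^2$ for even $n$ and $H_n=\C^3$ for odd $n$. Choose solutions $(\gamma_n,\ov\gamma_n)$ of \eqref{eq:conj} for these Hilbert spaces, depending only on the parity of $n$, with $\|\gamma_n\|^2=\|\ov\gamma_n\|^2=3$. On $\C^2$ one uses weights $r,r^{-1}$ with $r+r^{-1}=3$.

Take as 1-morphisms the tensor words in $X=(H_n)_n$ and $\ov X$. Take as 2-morphisms the sequences of linear maps which are, up to a null sequence, linear combinations of planar diagrams in $(\gamma_n)_n$, $(\ov\gamma_n)_n$ and their adjoints. Then add direct sums and subobjects. The result is rigid. Every closed loop equals $3$, so the center is $C(\N\cup\{\infty\})$, which is not a von Neumann algebra.

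If $e_n$ is the subobject of the unit supported at $n$, then $X\ot e_n$ is a sum of $\dim H_n$ copies of $e_n$. Suppose that $X$ is realized as $pA^m$, and let $\tau$ be a tracial conditional expectation onto the center of $A$. Then $\sum_j\tau(p_{jj})\in C(\N\cup\{\infty\})$ takes the value $\dim H_n$ at $n$, which contradicts continuity at infinity.
\end{proof}

\begin{prop}
There is a semisimple C$^*$-bicategory with one object and center $\C$ which has no locally fully faithful realization by Connes bimodules, finite or not, over any von Neumann algebra.
\end{prop}

\begin{proof}
Take the finite-dimensional Hilbert spaces graded by the bicyclic monoid $\langle x,y\mid xy=1\rangle$. A realization would give a factor $M$ and bimodules $X,Y$ with $X\ot_MY\cong L^2(M)$ and $Y\ot_MX\not\cong L^2(M)$. Let $M_1\supset M$ be the commutant of the right action on $X$. The map $T\mapsto T\ot1_Y$ is a normal $*$-homomorphism from the factor $M_1$ to $M$, and it is the identity on $M$. Being injective, it forces $M_1=M$. So $X$ is invertible with inverse $Y$, a contradiction.
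\end{proof}

Both examples are full bimodule categories of nuclear C$^*$-algebras, by Theorem \ref{thm:main}.

\end{document}
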